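\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}[1]{\noindent\underline{Proof of #1.}\ }
\newcommand{\cqfd}{\hfill\rule{2mm}{2mm}\medskip}

\title{A Bose condensate of arbitrary finite energy coupled to its excitations: global solutions and optimal relaxation on $\T^d$, $d\le3$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study a kinetic equation for thermal excitations coupled to a Gross--Pitaevskii equation for a Bose condensate. Arkeryd and Nouri proved stability of its equilibrium in a one-dimensional slab, for weak collisions and an almost constant condensate, and left higher dimensions open. We prove global well-posedness and relaxation on $\T^d$, $d\le 3$, for every collision strength and every non-zero condensate in $H^1$. Only the excitations have to start close to equilibrium. The condensate may vanish, which switches the collisions off. The excitations nevertheless converge to the Planckian at the rate $1/t$ in $L^2$, and this rate is optimal. Below a sharp threshold for the energy of the condensate, the convergence is exponential.

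\section{Preliminaries and main results.}

\subsection{Physical background.}
Below the transition temperature, a dilute Bose gas consists of a condensate with wave function $\psi(t,x)$ and a cloud of excitations with density $f(t,x,p)$. In the kinetic theory of \cite{KD,ZNG}, the two components exchange atoms through collisions whose rate is proportional to $|\psi|^2$. In the regime considered in \cite{AN}, these are the only collisions. Condensates can carry vortices and dark solitons, on which $\psi$ vanishes, and an excitation travelling with such a defect is not thermalized. We ask whether the cloud still relaxes, and how fast.

\subsection{The two-component system.}
Fix $g,\kappa,\mu>0$ and a cut-off $\Lambda\ge\sqrt\mu$. Let $\T^d=(\R/2\pi\Z)^d$, with $dx$ normalized to total mass one, and set
\[
V=\{p\in\R^3:|p|>\Lambda\},\qquad E(p)=|p|^2+\mu,\qquad P=\frac1{e^{E}-1},\qquad M=\sqrt{P(1+P)} .
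\]
Lower indices label particles, as in $f_j=f(p_j)$, and upper indices label coordinates. The collision operator is defined by
\[
\int_V C_{12}(f)\varphi\,dp=\int\big(f_2f_3-f_1(1+f_2+f_3)\big)(\varphi_1-\varphi_2-\varphi_3)\,d\sigma ,
\]
where $\sigma$ is one of the following two measures on $V^3$.
\begin{itemize}
\item[(F)] The full model: $d\in\{1,2,3\}$, no symmetry is imposed, and\\ $d\sigma=\delta(p_1-p_2-p_3)\,\delta(E_1-E_2-E_3)\,dp_1dp_2dp_3$.
\item[(S)] The slab model of \cite{AN}: $d=1$, all distribution functions are invariant under rotations about the $p^1$-axis, and $d\sigma=\delta(p^1_1-p^1_2-p^1_3)\,\delta(E_1-E_2-E_3)\,dp_1dp_2dp_3$.
\end{itemize}
In both cases $C_{12}(P)=0$. The system, with initial data $(f_i,\psi_i)$, is
\begin{align}
&\partial_tf+p\cdot\nabla_xf=\kappa|\psi|^2C_{12}(f),\label{eqf}\\
&i\partial_t\psi+\Delta\psi=(g|\psi|^2+W)\psi,\label{eqpsi}\\
&W=2g\int_V(f-P)\,dp-\frac{i\kappa}2\int_VC_{12}(f)\,dp.\label{eqW}
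\end{align}
A constant external potential would only change the phase of $\psi$. The parameters of \cite{AN} are $\mu=gn_0$, $\Lambda\gg\sqrt{8\mu}$ and $\kappa=g\sqrt\lambda$ with $\lambda$ small. There the Planckian is written after a shift of the momentum variable; we use the Planckian at rest.

We write $f=P+Mh$. As in \cite{AN}, the initial perturbation carries no energy and no momentum:
\begin{equation}\label{moments}
\iint E\,Mh_i\,dxdp=0,\qquad \iint p\,Mh_i\,dxdp=0 .
\end{equation}

\subsection{The main results.}
Let $\|\cdot\|_2$ be the $L^2$ norm in $x$ or in $(x,p)$. Thus $\|h\|_2$ is the norm of $f-P$ in $L^2_{1/(P(1+P))}$, as used in \cite{AN}. With $\langle p\rangle=(1+|p|^2)^{1/2}$ and $w=\langle p\rangle^6$, set
\[
\|h\|_X=\|wh\|_{L^\infty},\qquad \|h\|_*=\|h\|_X+\|\nabla_xh\|_2,\qquad \cE(\psi)=\int\Big(|\nabla\psi|^2+\frac g2|\psi|^4\Big)dx .
\]
A \emph{solution} is a solution in the sense of distributions with
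\[
h\in L^\infty_{t,\rm loc}X,\qquad h,\nabla_xh\in C_tL^2,\qquad \psi\in C_tH^1\cap L^3_{t,\rm loc}C_x^{1/15},
\]
where $C^{1/15}$ is the H\"older space. Throughout, $\gamma=1/2000$.

\begin{theorem}\label{T1}
Consider {\rm(F)} or {\rm(S)}. For every $N\ge1$ there are $\ep_0,C>0$ with the following property. If \eqref{moments} holds and
\[
N^{-1}\le\|\psi_i\|_2\le\|\psi_i\|_{H^1}\le N,\qquad \ep:=\|h_i\|_*\le\ep_0,
\]
then \eqref{eqf}--\eqref{eqW} has a unique global solution, and $f\ge0$ if $f_i\ge0$. For $t\ge0$,
\begin{equation}\label{main}
\|h(t)\|_*\le C\ep,\qquad \|h(t)\|_2\le\frac{C\ep}{1+t},\qquad \sup_x\int_V|h(t,x,p)|\,dp\le\frac{C\ep}{(1+t)^{1+\gamma}} .
\end{equation}
Moreover $\|\nabla_xh(t)\|_2\to0$ as $t\to\infty$, and there are $n_\infty,\cE_\infty$ such that
\[
\big|\|\psi(t)\|_2^2-n_\infty\big|\le C\ep(1+t)^{-1-\gamma},\qquad|\cE(\psi(t))-\cE_\infty|\le C\ep(1+t)^{-\gamma}.
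\]
\end{theorem}

We say that $\psi$ has a \emph{nodal ray} if there are $x$ and $p$, $|p|\ge\Lambda$, with $\psi(t,x+tp)=0$ for a.e.\ $t>0$. For $m>0$, let $\cE_*(m)$ be the infimum of the energies of those solutions of $i\partial_t\psi+\Delta\psi=g|\psi|^2\psi$ on $\R^+\times\T^d$ which have mass $\|\psi\|_2^2=m$ and a nodal ray. The constant condensate of mass $m$ has energy $gm^2/2$.

\begin{theorem}\label{T2}
Consider {\rm(F)} or {\rm(S)}, and let $m>0$.
\begin{itemize}
\item[(i)] The rate $1/t$ is optimal. If $\psi_i\in H^1\setminus\{0\}$ is odd in $x^1$, and $f_i=P(1+\lambda\cos x^1)$ with $\lambda>0$ small, then $\|h(t)\|_2\ge c\lambda/t$ for some $c>0$ and all $t\ge1$.
\item[(ii)] One has $gm^2/2<\cE_*(m)<\infty$. If $d=1$, then $\cE_*(m)\ge gm^2/2+m/4$.
\item[(iii)] For every $\cE_0<\cE_*(m)$ there are $\ep_0,\zeta,C>0$ such that, if \eqref{moments} holds, $\cE(\psi_i)\le\cE_0$, $|\|\psi_i\|_2^2-m|\le\ep_0$ and $\ep=\|h_i\|_*\le\ep_0$, then
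\begin{equation}\label{expo}
\|h(t)\|_*+\big|\|\psi(t)\|_2^2-n_\infty\big|+|\cE(\psi(t))-\cE_\infty|\le C\ep e^{-\zeta t}.
\end{equation}
\item[(iv)] Statement {\rm(iii)} is false for $\cE_0=\cE_*(m)$.
\end{itemize}
\end{theorem}

The closest earlier result is Theorem 1.1 of Arkeryd and Nouri \cite{AN}. It gives exponential relaxation for (S) when $\kappa$ is small and $(f_i,\psi_i)$ is within $O(\kappa^2)$ of $(P,\sqrt{n_0})$. The case of $\T^d$, $d\ge2$, is posed there as an open problem. Parts (ii) and (iii) of Theorem \ref{T2} settle it for $d=2,3$, and Theorem \ref{T1} removes all smallness from the condensate. One hypothesis is stronger here: we measure $h_i$ in a weighted supremum norm, whereas \cite{AN} needs only square integrability in $p$. The exponent $\gamma$ is not meant to be sharp.

The space homogeneous problem and a related Milne problem are treated in \cite{AN1,AN2}. Soffer and Tran \cite{ST} study a coupled system on $\R^3$ near a constant condensate, with a linear model for $C_{12}$ and a mollified $|\psi|^2$. For linear kinetic equations with a prescribed degenerate collision rate, exponential decay is governed by a geometric control condition \cite{BS2,HKL,DHHM}. Without that condition, the $L^2$ rate is in general no better than $t^{-1/2}$ \cite{BS1}, because a fraction $1/t$ of the particles may fly freely up to time $t$, as in the periodic Lorentz gas \cite{BGW}.

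Such a tail is not integrable in time, and would not let us bound the energy of $\psi$. Our main point is that the Schr\"odinger equation excludes it. A unique continuation argument, based on the virial identity (cf.\ \cite{Gl}), shows that $\psi$ vanishes at most to first order on any uniformly moving plane. This makes the tail integrable. To transfer the decay to the nonlinear equation, we adapt the $L^2$--$L^\infty$ method of Vidav and Guo \cite{Vi,Guo} to collision kernels carried by planes and spheres. Finally, a normal form in the spirit of \cite{Sh} controls the energy of $\psi$ without any decay of $\nabla_xf$.

Section 2 treats the collision operator. Section 3 contains the estimates for the condensate and for the linearized kinetic equation. The theorems are proved in Section 4.

Functions on $\T^d$ are regarded as functions on $\T^3$ that depend on $d$ variables. Constants $c,C>0$ may depend on $g,\kappa,\mu,\Lambda$ and $N$. Suprema are essential suprema. In pointwise arguments we use Borel representatives satisfying the given bounds everywhere. This is harmless, since the marginals of $\sigma$ are absolutely continuous.

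\section{Properties of the collision operator.}
Denote by $(\cdot,\cdot)$ and $|\cdot|_2$ the scalar product and norm of $L^2(V)$. On the support of $\sigma$,
\begin{equation}\label{rel}
P_1(1+P_2)(1+P_3)=M_1M_2M_3,\quad M_1\simeq M_2M_3,\quad \max(w_2,w_3)\le w_1\le C(w_2+w_3),
\end{equation}
where $\simeq$ means that the ratio is bounded above and below. With $a=\kappa|\psi|^2$, equation \eqref{eqf} becomes
\begin{equation}\label{eqh}
\partial_th+p\cdot\nabla_xh=a\,\big(Lh+\Gamma(h,h)\big).
\end{equation}
Here $\Gamma$ is bilinear and symmetric and, with $D\varphi=\varphi_1/M_1-\varphi_2/M_2-\varphi_3/M_3$,
\begin{align*}
(Lh,\varphi)&=-\int M_1M_2M_3\,Dh\,D\varphi\,d\sigma,\\
(\Gamma(h,h),\varphi)&=\int(M_2M_3h_2h_3-M_1M_2h_1h_2-M_1M_3h_1h_3)\,D\varphi\,d\sigma .
\end{align*}
We have $L=K-\nu$, where
\begin{align*}
(\nu h,\varphi)&=\int\Big(\frac{M_2M_3}{M_1}h_1\varphi_1+2\frac{M_1M_3}{M_2}h_2\varphi_2\Big)d\sigma,\\
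(Kh,\varphi)&=2\int\big(M_3(h_1\varphi_2+h_2\varphi_1)-M_1h_3\varphi_2\big)d\sigma .
\end{align*}
Let $\omega=\langle p\rangle^{-4}$. Both $K$ and $\Gamma$ will be dominated by the positive operator $\cK$, with kernel $\cK(p,dq)$, given by
\[
(\cK H,\varphi)=\int\big((\omega_2+\omega_3)H_2\varphi_1+\omega_3(H_1+H_3)\varphi_2\big)d\sigma .
\]
A subscript $R$ on $K$ or $\cK$ restricts both variables to $V_R=V\cap\{|p|\le R\}$.

\begin{lemma}\label{Lgeom}
In case {\rm(F)}, the following hold for $p\in V$, unit vectors $e$, Borel sets $Z\subset\R$ and $r>0$.
\begin{itemize}
\item[(a)] $\cK(p,V)\le C$.
\item[(b)] $\cK(p,\{q:q\cdot e\in Z\})\le C|Z|(1+|p\times e|^{-1})$.
\item[(c)] A cylinder of radius $r$ and direction $e$ has $\cK(p,\cdot)$-measure at most\\ $C\min\{r,\ r^{3/2}(1+|p\cdot e|^{-1/2})\}$.
\item[(d)] The $r$-neighbourhood of a plane through $0$ or through $p$ has $\cK(p,\cdot)$-measure at most $Cr$.
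\item[(e)] For all $R,\eta>0$, $\cK_R^2$ is the sum of a positive kernel with bounded density and a positive kernel of mass at most $\eta$.
\end{itemize}
In case {\rm(S)}, $\cK(p,dq)\le C\,dq$, $\cK(p,\{q^1\in Z\})\le C|Z|$, and {\rm(a)}, {\rm(e)} hold. In both cases, the $p_2$-marginal of $M_3^2d\sigma$ has density at least $c/|p_2|$, and $c|p|\le\nu(p)\le C|p|^3$.
\end{lemma}

\pf{Lemma \ref{Lgeom}}
\emph{Case} (F). The measure $\cK(p,\cdot)$ has three parts, carried by the zero sets of
\[
\Phi_1(p,q)=2q\cdot(p-q)-\mu,\qquad\Phi_2(p,q)=2p\cdot(q-p)-\mu,\qquad\Phi_3(p,q)=2p\cdot q-\mu .
\]
The first part is at most $(\omega(q)+\omega(p-q))\,dS/(4r_p)$ on the sphere with centre $p/2$ and radius $r_p=(|p|^2/4-\mu/2)^{1/2}$. It occurs only if $|p|^2\ge3\mu$, so $r_p\simeq|p|$ and its mass is at most $C/|p|$. By Archimedes' theorem it gives the set $\{q\cdot e\in Z\}$ mass at most $C|Z|$. Its projection along $e$ has density at most $C(r_p-|y|)^{-1/2}$ on a disc $|y|<r_p$, and the integral of this density over any disc of radius $r$ is at most $Cr^{3/2}$. This proves (a)--(d) for the first part.

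The other parts are bounded by the images of the plane measure
\[
\pi_p=\omega(z)\,\delta(2p\cdot z-\mu)\,dz=\omega(z)\,dS/(2|p|)
\]
under $q=p+z$ and $q=z$. Its mass is at most $C/|p|$. Integration along the lines $z\cdot e={\rm const}$ gives $\pi_p(\{z\cdot e\in Z\})\le C|Z|/|p\times e|$. A cylinder meets the plane inside a strip of width $2r$, and in a set of area $\pi r^2|p|/|p\cdot e|$. Its measure is therefore at most $C\min\{r,r^2/|p\cdot e|\}$, which gives (c).

The sets in (d) are of the form $|e\cdot(z-jp)|\le r$ with $j\in\{0,\pm1\}$. On them, since $|p|^2\ge\mu$,
\[
\mu/2\le|p\cdot(z-jp)|\le|p|r+|p\times e|\,(|z|+|p\times e|).
\]
If $|p|r\ge\mu/4$, the bound on the total mass suffices. Otherwise $\omega(z)\le C|p\times e|\langle z\rangle^{-3}$ on this set, and integration along lines gives $Cr$.

For (e), consider two consecutive steps $p\to q\to p'$, of types $i$ and $j$. We have $|\nabla_q\Phi_i(p,q)|\ge c$, and $\nabla_q\Phi_j(q,p')$ equals $2p'$ or $2p'-4q$. Given $p$ and $q$, the condition $|\nabla_q\Phi_i\times\nabla_q\Phi_j|\le r$ thus confines $p'$ to a cylinder of radius $Cr$. By (c), this part has mass at most $Cr$. By the coarea formula, the remaining part has density in $p'$ at most $C/r$ times the length of the part of a line or circle lying in $V_R$. This is at most $CR/r$.

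\emph{Case} (S). After the angular integration, $dp=\pi\,dp^1dE$. Hence the joint density of any two of the momenta under $\sigma$ takes only the values $0$ and $\pi$. Each term of $\cK$ carries a weight $\omega_j$ on a particle other than $p$, and $q^1$ equals $p_j^1$ or $p^1\pm p_j^1$. Integration in $p_j$ gives the claims on $\cK$.

The lower bound for the marginal holds in (F) because the plane $2p\cdot z=\mu$ stays at bounded distance from $0$. It holds in (S) because every pair with $p_2^1p_3^1\le0$ collides. Finally, the $p_1$-marginal of $\sigma$ has a locally bounded density, which for large $p$ is $\simeq|p|$ in (F) and $\simeq|p|^3$ in (S). With \eqref{rel} this gives the bounds on $\nu$.
\cqfd

The singular factors in (b) and (c) are absorbed by a fixed weight. In case (S) let $\Xi_0=1$. In case (F) let
\[
\Xi_0(p)=1+\sum_{l\in\Z^3\setminus0}|l|^{-4}\big(|p\times\hat l|^{-1}+|p\cdot\hat l|^{-1/2}\big),\qquad\hat l=l/|l| .
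\]
By (c), (d) and the subadditivity of $s\mapsto s^\theta$,
\begin{equation}\label{KXi}
\cK(\Xi_0^\theta)\le C_\theta,\qquad 3/4<\theta<1 .
\end{equation}
Set $\Xi=\Xi_0^{0.999}$. The same subadditivity gives $\Xi/w\in L^2(V)$ and $\omega\Xi\in L^1(V)$. Define
\[
\|h\|_Y=\sup_{x,p}\frac{w|h|}{\Xi},\qquad[h]=\sup_{x,p}\frac{\cK(w|h|)}{\Xi}.
\]
Then $\|h\|_2+[h]\le C\|h\|_Y\le C\|h\|_X$. The quantity $[h]$ is the one that will be integrable in time.

\begin{lemma}\label{Lbounds}
The operator $K$ is bounded on $L^2(V)$, and
\begin{align}
&\|Kh\|_Y\le C[h],&&\|\Gamma(h,h)\|_Y\le C\|h\|_X[h],\label{b1}\\
&\|Kh\|_X\le C\|h\|_Y,&&\|\Gamma(h,h)\|_X\le C\|h\|_X\|h\|_Y,\label{b2}\\
&\textstyle\int_V|h|\,dp\le C[h],&&|\nu h|_2^2\le C\|h\|_X[h],\label{b3}\\
&|\Gamma(h,u)|_2\le C\|h\|_X|u|_2,&&|(\Gamma(h,u),M)|\le C[h]\,|u|_2 .\label{b4}
\end{align}
\end{lemma}

\pf{Lemma \ref{Lbounds}}
Let $H=w|h|$. Applying \eqref{rel} to each term gives
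\[
w|Kh|\le C\cK H,\qquad w|\Gamma(h,h)|\le C\|h\|_X\cK H .
\]
The only term without a Gaussian factor is $w_1|h_2h_3|\le C\|h\|_X(\omega_3H_2+\omega_2H_3)$. With \eqref{KXi}, this proves \eqref{b1} and \eqref{b2}. By the lower bound on the marginal,
\[
\int\langle p\rangle^{-5}H\,dp\le C\int\omega_2\omega_3H_3\,d\sigma\le C(\cK H,\omega)\le C[h].
\]
Since $\nu^2\le Cw$, \eqref{b3} follows.

By (a), $\omega_3d\sigma$ has bounded marginal densities in $p_1$ and $p_2$, and $\omega_2d\sigma$ in $p_1$ and $p_3$. Hence the absolute value of the kernel of $K$ defines a bounded operator on $L^1$, $L^\infty$ and $L^2$. Each term of $(\Gamma(h,u),\varphi)$ is at most
\[
\|h\|_X\int\varpi\,|u_j||\varphi_l|\,d\sigma,\qquad\varpi=\frac{M_iM_j}{M_lw_i},\quad i\ne j .
\]
By \eqref{rel}, $\varpi\le C(\omega_2+\omega_3)$ always, $\varpi\le C\omega_3$ if $2\in\{j,l\}$, and $\varpi\le C\omega_2$ if $3\in\{j,l\}$. So $\varpi\,d\sigma$ has bounded marginal densities in $p_j$ and $p_l$, and the Cauchy--Schwarz inequality gives the first bound in \eqref{b4}. The second follows from $|(\Gamma(h,u),M)|\le C\int M|u|\,\cK H\,dp$.
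\cqfd

Let $h_\parallel$ be the orthogonal projection of $h$ on $\ker L$, $h_\perp=h-h_\parallel$, and $\Pi h=\int h_\parallel\,dx$. For (S), the next lemma goes back to \cite{AN2,AN}.

\begin{lemma}\label{Lgap}
The kernel of $L$ is spanned by $EM,p^1M,p^2M,p^3M$ in case {\rm(F)}, and by $EM,p^1M$ in case {\rm(S)}. The form $\cD(h)=-(Lh,h)$ satisfies
\[
\cD(h)\ge c|h_\perp|_2^2,\qquad|\nu^{-1/2}Lh|_2^2\le C\cD(h).
\]
\end{lemma}

\pf{Lemma \ref{Lgap}}
The kernel consists of the functions $M\phi$ with $\phi_1=\phi_2+\phi_3$ $\sigma$-a.e. In case (S), $\phi$ is a function of $\xi=(p^1,E)$ in a convex open set, and $\phi(\xi+\xi')=\phi(\xi)+\phi(\xi')$ for a.e.\ pair for which this makes sense. Applying $\nabla_\xi-\nabla_{\xi'}$ in the sense of distributions shows that $\nabla\phi$ is locally constant. Hence $\phi$ is affine, and then linear, in $\xi$.

In case (F), the kernel is closed and rotation invariant. It is therefore enough to consider $\phi=A(|p|)Q(p)$, where $Q$ runs through all homogeneous harmonic polynomials of some degree $\ell$. Every pair of lengths $|p_2|,|p_3|>\Lambda$ occurs in a collision, with $p_1,p_2,p_3$ coplanar and pairwise non-parallel. The restrictions of the $Q$ to a plane through $0$ are all homogeneous polynomials of degree $\ell$ on it. If $\ell\ge2$, the evaluations at $p_1,p_2,p_3$ are linearly independent, so $A=0$. If $\ell=1$, then $A_1=A_2=A_3$, so $A$ is constant. If $\ell=0$, then $A$ is an additive function of $E$, hence linear as above.

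By (e), $K_R^2$ is the sum of a Hilbert--Schmidt operator and an operator with norm $O(1)$ on $L^1$ and $O(\eta)$ on $L^\infty$, hence $O(\eta^{1/2})$ on $L^2$. So $K_R^2$ is compact, and so is the self-adjoint operator $K_R$. Since $K$ is bounded and $\nu\to\infty$, $\nu^{-1/2}K\nu^{-1/2}$ is compact. Thus $0$ is isolated in the spectrum of the bounded non-negative operator $I-\nu^{-1/2}K\nu^{-1/2}$. Both inequalities follow.
\cqfd

The ranges of $L$ and $\Gamma$ are orthogonal to $\ker L$, and $\frac d{dt}\|\psi\|_2^2=2\int{\rm Im}\,W\,|\psi|^2dx$. Hence, along any solution,
\begin{equation}\label{cons}
\Pi h\quad\text{and}\quad\|\psi\|_2^2+\iint Mh\,dxdp\quad\text{are constant.}
\end{equation}
Condition \eqref{moments} says that $\Pi h=0$.

\section{Estimates for the condensate and the rest term.}
We use the Strichartz estimate \cite[Theorem 1.1]{KV}, which rests on \cite{BD}: if $r>10/3$ and $u$ has frequencies at most $J\ge1$, then
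\[
\|e^{it\Delta}u\|_{L^r([0,1]\times\T^3)}\le C_rJ^{3/2-5/r}\|u\|_2 .
\]
For $r=7/2$, Bernstein's inequality turns this into the bound $CJ^{13/14}\|u\|_2$ in $L^{7/2}_tL^\infty_x$. Summing over dyadic frequencies,
\begin{equation}\label{str}
\|e^{it\Delta}u\|_{L^3(0,1;C^{1/15})}\le C\|u\|_{H^1}.
\end{equation}
The right-hand side $\mathcal F=(g|\psi|^2+W)\psi$ of \eqref{eqpsi} satisfies
\begin{equation}\label{FH1}
\|\mathcal F\|_{H^1}\le C(\|\psi\|_\infty^2+\|W\|_\infty)\|\psi\|_{H^1}+\|\nabla W\|_2\|\psi\|_\infty .
\end{equation}
For $0\le\rho\le1$, let $\cA_\rho(I)$ be the set of $\psi\in C(I;H^1)\cap L^3_{\rm loc}(I;C^{1/15})$ which solve \eqref{eqpsi} for some complex potential $W$, with
\[
\|W\|_\infty+\|\nabla W\|_2\le\rho,\qquad N^{-1}\le\|\psi\|_2\le\|\psi\|_{H^1}\le N\qquad\text{on }I.
\]
We keep the notation $a=\kappa|\psi|^2$, and set $\alpha(t)=\|a(t)\|_\infty$.

\begin{lemma}\label{Lcomp}
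If $\psi\in\cA_1(I)$ and $J\subset I$ is an interval of length at most one, then
\[
\|\psi\|_{L^3(J;C^{1/15})}+\|\alpha\|_{L^{3/2}(J)}+\|\mathcal F\|_{L^1(J;H^1)}+\|\mathcal F\|_{L^\infty(J;L^2)}+\|\psi\|_{C^{1/2}(J;L^2)}\le C .
\]
Every sequence $\psi_n\in\cA_{1/n}([0,n])$ has a subsequence which converges to some $\psi\in\cA_0(\R^+)$ in $C([0,T];L^2)\cap L^3(0,T;L^\infty)$, for all $T$.
\end{lemma}

\pf{Lemma \ref{Lcomp}}
By \eqref{str} and \eqref{FH1}, $y=\|\psi\|_{L^3(J;C^{1/15})}$ satisfies $y\le C+C|J|^{1/3}(1+y^2)$. A continuity argument bounds $y$ on short intervals, hence on unit intervals. The next three bounds follow from this, \eqref{FH1} and $H^1\subset L^6$. The last holds since $\psi$ is bounded in $H^1$ and $\partial_t\psi$ in $H^{-1}$. Ascoli's theorem gives convergence in $C([0,T];L^2)$, and interpolation with the H\"older bound gives convergence in $L^3(0,T;L^\infty)$. The limit solves \eqref{eqpsi} with $W=0$, and is continuous in $H^1$ by \eqref{FH1}.
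\cqfd

For a primitive vector $k\in\Z^3$, let $e=k/|k|$ and $\ell=2\pi/|k|$. Let $G=\{y\in\T^3:k\cdot y\in2\pi\Z\}$, a flat two-dimensional torus, with normalized measure $dy$. The tori $se+G$, $0\le s<\ell$, foliate $\T^3$, and $\ell e\in G$. Set
\[
\beta(t,s)=\int_G|\psi(t,se+y)|\,dy .
\]
The next lemma says that $\psi$ vanishes at most to first order on moving planes.

\begin{lemma}\label{Luc}
For every primitive $k$ and every $v_0$ there is an integer $T_0$ such that, for $\psi\in\cA_{1/T_0}([0,T_0])$, $|v|\le v_0$ and $\eta>0$,
\[
\Big|\Big\{s\in[0,\ell]:\int_0^{T_0}\beta(t,s+vt)\,dt\le\eta\Big\}\Big|\le T_0\,\eta .
\]
\end{lemma}

\pf{Lemma \ref{Luc}}
Suppose that the claim fails for each $T_0=n$, with $\psi_n,v_n,\eta_n$. Then $\eta_n\le\ell/n$. We may assume $v_n\to v$, and $\psi_n\to\psi$ as in Lemma \ref{Lcomp}. The function $\Psi(t,s,y)=\psi(t,(s+vt)e+y)$ solves
\begin{equation}\label{moving}
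i\partial_t\Psi-iv\partial_s\Psi+\partial_s^2\Psi+\Delta_y\Psi=g|\Psi|^2\Psi .
\end{equation}
For $\varphi\in C_c^\infty((0,\infty)\times G)$ let $u^\varphi(s)=\iint\Psi\varphi\,dtdy$, and define $u_n^\varphi$ in the same way from $\psi_n,v_n$. By the equation for $\psi_n$, the $u_n^\varphi$ are bounded in $H^2_{\rm loc}(\R)$. Hence $u_n^\varphi\to u^\varphi$ in $C^1_{\rm loc}$.

We claim that for each $s_0$ there is $\varphi$ with $(u^\varphi,\partial_su^\varphi)(s_0)\ne(0,0)$. If not, all these pairs vanish at $s_0$. They also vanish at $s_0+\ell$, since $\Psi(t,s+\ell,y)=\Psi(t,s,y+\ell e)$. Testing against products of a function of $(t,y)$ and a function of $s$, we see that $1_{[s_0,s_0+\ell]}\Psi$ solves \eqref{moving} on $(0,\infty)\times\R\times G$. It belongs to $C_tH^1(\R\times G)$, since the traces of $\Psi$ vanish. Therefore $\chi=e^{-ivs/2}1_{[s_0,s_0+\ell]}\Psi$ solves $i\partial_t\chi+\Delta\chi=(g|\chi|^2-v^2/4)\chi$, and
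\[
\frac d{dt}\,{\rm Im}\iint s\,\bar\chi\,\partial_s\chi\,dsdy=\iint\Big(2|\partial_s\chi|^2+\frac g2|\chi|^4\Big)dsdy .
\]
This identity is justified by mollification, because $\chi$ has compact support and $|\chi|^2\chi\in L^1_{\rm loc}H^1$. The right-hand side is at least $c>0$, as the mass is bounded below and the support is fixed. The quantity being differentiated is bounded on $\R^+$. This contradiction proves the claim.

Each $s_0$ thus has a neighbourhood on which, for large $n$, either $|u_n^\varphi|\ge c$, or ${\rm Re}\,\partial_su_n^\varphi\ge c$ after multiplying $\varphi$ by a constant. In that neighbourhood the set $\{|u_n^\varphi|\le\|\varphi\|_\infty\eta_n\}$ has measure at most $C\eta_n$. It contains the set in the statement. Covering $[0,\ell]$ by finitely many neighbourhoods gives $n\eta_n\le C\eta_n$ for large $n$, which is absurd.
\cqfd

Let $S(t,s)$ be the evolution operator of $\partial_t+p\cdot\nabla_x+a\nu$. Thus
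\[
S(t,t-T)h=\Theta(x,p)\,h(x-Tp,p),\qquad\Theta(x,p)=\exp\Big(-\nu(p)\int_0^Ta(t-\tau,x-\tau p)\,d\tau\Big).
\]
Integration along characteristics gives, for any $a\ge0$,
\begin{equation}\label{subprob}
\Big|\int_{t_0}^tS(t,s)(aF)(s)\,ds\Big|(x,p)\le\frac1{\nu(p)}\sup_{t_0\le s\le t}\ \sup_y|F(s,y,p)| .
\end{equation}

\begin{lemma}\label{Lsurv}
There is $\rho_0>0$ such that, for $\psi\in\cA_{\rho_0}([t-T,t])$ and all $x$,
\[
\cK\Theta(x,\cdot)\le C(1+T)^{-1-\gamma}\,\Xi,\qquad\|\Theta/w\|_2\le C(1+T)^{-1}.
\]
In particular $[S(t,t-T)h]\le C(1+T)^{-1-\gamma}\|h\|_X$ and $\|S(t,t-T)h\|_2\le C(1+T)^{-1}\|h\|_X$.
\end{lemma}

\pf{Lemma \ref{Lsurv}}
We may take the interval to be $[-T,0]$, with $T$ large. Set
\[
b=|\psi|,\qquad B(x,p)=\frac1T\int_{-T}^0b(t,x+tp)\,dt,\qquad F_k(\tau)=\frac1T\int_{-T}^0\hat b_k(t)e^{it\tau}dt,
\]
where $\hat b_k$ are the Fourier coefficients in $x$. Then $\Theta\le e^{-cTB^2}$.

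\emph{Step 1: reduction to finitely many slabs.} By the H\"older bound in Lemma \ref{Lcomp}, Fej\'er summation gives
\begin{equation}\label{fejer}
\sup_{x,p}\Big|B(x,p)-\sum_{|k|_\infty<R}c_ke^{ik\cdot x}F_k(k\cdot p)\Big|\le CR^{-1/15},\qquad0\le c_k\le c_0=1 .
\end{equation}
We have $F_0(0)\ge c$, since $\|\psi\|_2\ge1/N$ and $\|\psi\|_{L^6}\le C$. Moreover $\int|F_k|^2d\tau\le C/T$ and $|F_k'|\le CT$. Considering a maximal $1/T$-separated subset, we find for $0<\lambda\le1$ that
\begin{equation}\label{level}
\{|F_k|\ge\lambda\}\text{ lies within distance $1/T$ of a set of at most $C\lambda^{-3}$ points.}
\end{equation}
Also $|F_k(\tau)|\le C|\tau|^{-1/2}$, because $\hat b_k$ is bounded and uniformly $\frac12$-H\"older. Use \eqref{fejer} with a large fixed $R=R_0$. It follows that $B\ge c$ for all $x$, unless $p$ lies in one of at most $C$ slabs
\[
e\cdot p=v+\vartheta/T,\qquad|\vartheta|\le1 .
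\]
Here $e=k/|k|$ with $k$ primitive, $|k|_\infty<R_0$, and $|v|\le v_0$, where $R_0$ and $v_0$ do not depend on $T$ or $\psi$. Let $\rho_0$ be the least of the numbers $1/T_0$ given by Lemma \ref{Luc} for these $k$. Outside the slabs $\Theta\le e^{-cT}$, so we fix one slab.

\emph{Step 2: averages over planes.} For $x\in se+G$ and $p$ in the slab, let
\[
\bar B(s,\vartheta)=\int_GB(x+y,p)\,dy=\frac1T\int_{-T}^0\beta\Big(t,s+vt+\frac{\vartheta t}T\Big)dt .
\]
We claim that for $\eta\ge T^{-1/2}$, with $s\in[0,\ell]$ and $|\vartheta|\le1$,
\begin{equation}\label{sub}
\sup_s|\{\vartheta:\bar B\le\eta\}|\le C\eta,\qquad|\{(s,\vartheta):\bar B\le\eta\}|\le C\eta^2 .
\end{equation}
Let $n=\lfloor T/(2T_0)\rfloor$. For $0\le j<2n$ set
\[
m_j(s)=\int_{-(j+1)T_0}^{-jT_0}\beta(t,s+vt)\,dt,\qquad s_j=s-\vartheta jT_0/T .
\]
By the $H^1$ bound, $\beta$ is uniformly $\frac12$-H\"older in $s$. So $\bar B\ge T^{-1}\sum_jm_j(s_j)-CT^{-1/2}$. If $\bar B\le\eta$, then for at least half of the indices $j<n$,
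\begin{equation}\label{pair}
m_j(s_j)\le C\eta\quad\text{and}\quad m_{j+n}(s_{j+n})\le C\eta .
\end{equation}
Both $|\partial_\vartheta s_{j+n}|$ and the Jacobian of $(s,\vartheta)\mapsto(s_j,s_{j+n})$ are bounded below. The $m_j$ are $\ell$-periodic. By Lemma \ref{Luc}, \eqref{pair} holds for a set of $\vartheta$ of measure at most $C\eta$ when $s$ is fixed, and for a set of $(s,\vartheta)$ of measure at most $C\eta^2$. Averaging over $j$ gives \eqref{sub}.

\emph{Step 3: the first estimate.} Fix $x$. Take $\eta=T^{-1/600}$, $R\simeq\eta^{-15}$ with a large implicit constant, and $\lambda=c\eta R^{-3}$. Averaging \eqref{fejer} over $G$ keeps exactly the modes parallel to $k$. Hence
\[
|B(x,q)-\bar B|\le\eta+\sum_{|k'|_\infty<R,\ k'\times k\ne0}|F_{k'}(k'\cdot q)|
\]
for $q$ in the slab. If $B(x,q)\le\eta$, then either $\bar B\le3\eta$, or $|F_{k'}(k'\cdot q)|\ge\lambda$ for one of these $k'$.

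In the first case, $e\cdot q$ lies in a set of measure at most $C\eta/T$, by \eqref{sub}. In the second case, by \eqref{level}, $q$ lies in one of at most $CR^3\lambda^{-3}$ cylinders of radius $CR/T$, with directions $l=k\times k'$, $|l|\le CR$. For (S), $e$ is the first coordinate direction and the second case does not occur. Lemma \ref{Lgeom} now gives
\[
\cK\Theta\le C\Big(e^{-cT\eta^2}+\frac\eta T+R^3\lambda^{-3}\Big(\frac RT\Big)^{3/2}R^4\Big)\Xi_0\le CT^{-601/600}\,\Xi_0,
\]
since the third term is at most $C\eta^{-266}T^{-3/2}$. Also $\cK\Theta\le C$, so we may raise the bound to the power $0.999$. As $0.999\cdot601/600>1+\gamma$, the first estimate follows.

\emph{Step 4: the second estimate.} Fix $(s,\vartheta)$, and write $x=se+y$ and $p=(e\cdot p)e+p'$. Then $B=T^{-1}\int\tilde b(t,y+tp')\,dt$, where $\tilde b(t,y)=b(t,(s+t\,e\cdot p)e+y)$ has mean $\bar B$ on $[-T,0]\times G$. For a non-zero frequency $\xi$ of $G$, the image of $\omega(p')dp'$ under $p'\mapsto\xi\cdot p'$ has density at most $C$. Plancherel's theorem in $y$ and then in $t$ gives
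\[
\iint|B-\bar B|^2\omega(p')\,dydp'\le\frac C{T^2}\iint\tilde b^2\,dtdy\le\frac CT\,\bar B^{1/2}\Big(\frac1T\iint\tilde b^3dtdy\Big)^{1/2}\le\frac CT\,\bar B^{1/2},
\]
by the $L^3_tL^\infty_x$ bound. Chebyshev's inequality for the set $\{B\le\bar B/2\}$ yields
\[
\iint e^{-cTB^2}\omega(p')\,dydp'\le C\min\big\{1,\ e^{-cT\bar B^2/4}+T^{-1}\bar B^{-3/2}\big\}.
\]
By \eqref{sub}, the integral of this over $(s,\vartheta)$ is at most
\[
\frac CT+C\sum_{\eta\ {\rm dyadic},\ T^{-1/2}\le\eta\le C}\eta^2\big(e^{-cT\eta^2}+T^{-1}\eta^{-3/2}\big)\le\frac CT .
\]
Since $d(e\cdot p)=d\vartheta/T$ and $w^{-2}\le\omega(p')$, we obtain $\|\Theta/w\|_2^2\le CT^{-2}$.
\cqfd

We turn to the linear equation
\begin{equation}\label{lin}
\partial_th+p\cdot\nabla_xh=a\,(Lh+F).
\end{equation}
Since $K$ is bounded and $\alpha\in L^1_{\rm loc}$, the equation with $F=0$ has an evolution operator $U(t,s)$ on $L^2$, obtained by perturbing $S$. It preserves $\Pi h$. Integration along characteristics gives $\frac d{dt}\|h\|_2^2=-2\int a\cD(h)\,dx$, so $U$ is a contraction.

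\begin{lemma}\label{LL2}
Given $\eta>0$ and $T\ge1$, there is $T'$ with the following property. If $\psi\in\cA_1([0,T'])$, $\Pi u_0=0$ and $u(t)=U(t,0)u_0$, then for some $t\in[0,T'-T]$,
\[
\|u(T')\|_2\le\|S(t+T,t)u(t)\|_2+\eta\|u_0\|_2 .
\]
\end{lemma}

\pf{Lemma \ref{LL2}}
Let $\|u_0\|_2=1$ and $T'=n^3T$, with $n$ a large integer. There is an interval $J$ of length $nT$ with $\int_J\int a\cD(u)\le n^{-2}$. Let $u^0$ be the solution of the free transport equation which equals $u$ at the left end of $J$. By Lemma \ref{Lgap}, on $J$,
\[
\|(u-u^0)_\parallel\|_2\le C\|\nu^{-1/2}(u-u^0)\|_2\le C\int_J\Big(\alpha\int a\cD(u)dx\Big)^{1/2}dt\le C(T/n)^{1/2}.
\]
For $k\ne0$ and normalized $\chi\in\ker L$, Plancherel's theorem in the direction of $k$ gives
\[
\int_\R\Big|\int_Ve^{-itk\cdot p}\phi\,\chi\,dp\Big|^2dt\le C|\phi|_2^2 .
\]
As $\Pi u^0=0$, it follows that $\int_\R\|u^0_\parallel\|_2^2dt\le C$. So $\int_J\|u_\parallel\|_2^2dt\le C_T$, and there is an interval $J'=[t,t+T]\subset J$ with $\int_{J'}\|u_\parallel\|_2^2\le C_T/n$. Since $\|u\|_2\le1$,
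\[
\int_{J'}\int a|u|_2^2\le Cn^{-2}+\|\alpha\|_{L^{3/2}(J')}\Big(\int_{J'}\|u_\parallel\|_2^6\Big)^{1/3}\le C_Tn^{-1/3}.
\]
The difference $r=u-S(\cdot,t)u(t)$ solves $(\partial_t+p\cdot\nabla_x+a\nu)r=aKu$ and vanishes at time $t$. Multiplying by $r$ gives $\|r(t+T)\|_2^2\le C\int_{J'}\int a|u|_2^2\le\eta^2$ for large $n$. Finally, $\|u\|_2$ is non-increasing.
\cqfd

\begin{lemma}\label{LY}
For every $\eta>0$ there are $T_\eta,C_\eta$ such that, if $I=[t-T_\eta,t]$, $\psi\in\cA_{\rho_0}(I)$ and $h\in C(I;L^2)$ solves \eqref{lin}, then
\[
[h(t)]\le\eta\sup_I\|h\|_Y+C_\eta\sup_I\big(\|F\|_Y+\|\Pi h\|_2\big).
\]
\end{lemma}

\pf{Lemma \ref{LY}}
By homogeneity it suffices to show that $[h_n(0)]\to0$ for every sequence of solutions on $[-n,0]$, with coefficients from $\cA_{\rho_0}([-n,0])$, such that
\[
\|h_n\|_Y\le1,\qquad\|F_n\|_Y+\|\Pi h_n\|_2\le n^{-2}.
\]

\emph{Step 1: convergence in $L^2$.} The function $h_n$ is within $C/n$ in $L^2$ of $U(\cdot,-n)(h_n-\Pi h_n)(-n)$. By Lemma \ref{Lsurv}, for every $R$,
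\[
\|S(t+T,t)h_n(t)\|_2\le\|1_{\{\Xi>R\}}\Xi/w\|_2+CR/T .
\]
Choose $R$ and then $T$ large, and apply Lemma \ref{LL2}. This gives $\sup_{[-n/2,0]}\|h_n\|_2\to0$.

\emph{Step 2: iteration of Duhamel's formula.} Fix $T\ge1$. Let $H_n=w|h_n|\le\Xi$ and $Q_n=\cK H_n\le C$. Write $\cS Q(t)=\int_{t-T}^tS(t,s)(aQ)(s)\,ds$. By Duhamel's formula and \eqref{subprob},
\[
H_n\le\Theta\,\Xi+Cn^{-2}\,\Xi+C\cS Q_n .
\]
H\"older's inequality, \eqref{KXi} with $\theta=0.9995$, and Lemma \ref{Lsurv} give $\cK(\Theta\Xi)\le CT^{-c}\Xi$. Also $\cK\cS\Xi\le C$. We apply $\cK$ and iterate four times:
\begin{equation}\label{iter}
Q_n(0)\le C(T^{-c}+n^{-2})\,\Xi+C(\cK\cS)^4Q_n(0),
\end{equation}
with $C$ independent of $T$. It remains to show that the last term tends to zero uniformly in $(x,p)$ for fixed $T$. It has the form
\[
\int\cK(p,dq_1)\,\cK(q_1,dq_2)\,\cK(q_2,dq_3)\,\cK(q_3,dq_4)\ I_n(x,q_1,\dots,q_4),
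\]
where $I_n\le C\prod_j\nu(q_j)^{-1}$ by \eqref{subprob}. Dropping the damping factors, we also have
\[
I_n\le\int_{[0,T]^4}\prod_{j=1}^4\alpha(-\tau_1-\dots-\tau_j)\ Q_n\Big(-\sum\tau_j,\ x-\sum\tau_jq_j,\ q_4\Big)\,d\tau .
\]

The chains with some $|q_j|>R$ contribute at most $C/R$, by the first bound. Consider next the chains in $V_R$ for which some $q_j$, $j\ge2$, is within distance $r$ of the affine hull of $q_1,\dots,q_{j-1}$. This hull lies in a plane through $q_{j-1}$. So these chains contribute at most $C_Rr$, by Lemma \ref{Lgeom}(d), or by the bounded density in case (S).

For the remaining chains, the linear map $\tau\mapsto(\sum\tau_j,\sum\tau_jq_j)$ of $\R^4$ has determinant at least $r^3$ in modulus. H\"older's inequality with exponents $3/2$ and $3$ gives
\[
I_n\le C_{T,R,r}\,\phi_n(q_4),\qquad\phi_n(q)=\|Q_n(\cdot,\cdot,q)\|_{L^3([-4T,0]\times\T^3)}\le C_T .
\]
By Step 1, $H_n\to0$ locally in measure. Since $H_n\le\Xi$, dominated convergence gives $Q_n\to0$ in $L^1([-4T,0]\times\T^3\times V_R)$, and hence $\phi_n\to0$ in $L^1(V_R)$. By Lemma \ref{Lgeom}(e), $\cK_R^2\phi_n\to0$ uniformly. We conclude by letting $n\to\infty$, $r\to0$, $R\to\infty$ and $T\to\infty$ in \eqref{iter}, in this order.
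\cqfd

\section{Proof of the main theorems.}
The potential \eqref{eqW} splits as
\begin{equation}\label{split}
W=W_1+W_2,\qquad W_1=\int_V\chi h\,dp,\qquad W_2=-\frac{i\kappa}2(\Gamma(h,h),M),
\end{equation}
where $\chi=2gM-\frac{i\kappa}2LM$ satisfies $|\chi|\le C\nu M$. By \eqref{b4}, on the set $\|h\|_*\le2$ we have $\|W\|_\infty+\|\nabla W\|_2\le C\|h\|_*$, and $h\mapsto W$ is Lipschitz for the $L^2$ norms.

\begin{proposition}\label{Ploc}
If $\|h_i\|_*\le1$ and $\|\psi_i\|_{H^1}\le N$, there is a solution on an interval whose length depends only on $N$, with $\|h\|_*\le2\|h_i\|_*$. Solutions are unique, and $f_i\ge0$ implies $f\ge0$.
\end{proposition}

\pf{Proposition \ref{Ploc}}
Consider the pairs $(h,\psi)\in C([0,T];L^2\times L^2)$ with $\|h(t)\|_*\le2\|h_i\|_*$ and $\|\psi\|_{L^\infty H^1\cap L^3C^{1/15}}\le C_0N$, where $C_0$ is a large constant. They form a closed subset of $C([0,T];L^2\times L^2)$. Map $(h,\psi)$ to the solution $(\tilde h,\tilde\psi)$, with the given data, of
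\[
(\partial_t+p\cdot\nabla_x+a\nu)\tilde h=a\big(Kh+\Gamma(h,h)\big),\qquad i\partial_t\tilde\psi+\Delta\tilde\psi=(g|\psi|^2+W)\psi .
\]
The function $\nabla_x\tilde h$ solves the first equation with the right-hand side
\[
\nabla a\,\big(Kh+\Gamma(h,h)-\nu\tilde h\big)+a\big(K\nabla_xh+2\Gamma(h,\nabla_xh)\big).
\]
We have $\|\nabla a\|_2\le C\alpha^{1/2}$ and $\int_0^T(1+\alpha)\le CT^{1/3}$. So Lemma \ref{Lbounds}, \eqref{str} and \eqref{FH1} show that the set is mapped into itself for small $T$.

For two pairs $(h,\psi)$ and $(h',\psi')$, the sources in the equations for the differences have $L^2$ norm at most
\[
C(1+\alpha+\alpha')\big(\|h-h'\|_2+\|\psi-\psi'\|_2\big).
\]
Here we use \eqref{b4} and $\sup_x|\nu\tilde h'|_2\le C$. Hence the map is a contraction for small $T$. The same estimate and Gronwall's lemma give uniqueness. Duhamel's formula gives the continuity of $\nabla_xh$ and $\nabla\psi$ in $L^2$.

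For positivity, write $C_{12}(f)=C^+(f)-\nu_ff$, where $|\nu_f-\nu|\le C$ and
\[
(C^+(f),\varphi)=\int\big(f_2f_3\varphi_1+2f_1(1+f_3)\varphi_2\big)d\sigma .
\]
As in \eqref{b2}, the negative parts satisfy $\|C^+(f)_-/M\|_X\le C\|f_-/M\|_X$. Integration along characteristics and Gronwall's lemma give $f_-=0$.
\cqfd

The next lemma controls the energy of the condensate. No derivative of $h$ appears on its right-hand side.

\begin{lemma}\label{Len}
If a solution satisfies $\|h\|_*\le1$ and $\|\psi\|_{H^1}\le N$ on $[s,t]$, then
\[
|\cE(\psi(t))-\cE(\psi(s))|\le C\Big([h(s)]+[h(t)]+\int_s^t(1+\alpha)[h]\,d\tau\Big).
\]
\end{lemma}

\pf{Lemma \ref{Len}}
Since $\mathcal F\in L^1_tH^1$, we have
\[
\frac d{dt}\cE(\psi)=2\,{\rm Im}\int\big(\nabla\bar\psi\cdot\nabla(W\psi)+gW|\psi|^4\big)dx .
\]
By Lemma \ref{Lbounds}, $\|W_1\|_\infty+\|W_2\|_\infty+\|\nabla W_2\|_2\le C[h]$. So only the term $\int\nabla\bar\psi\cdot\nabla(W_1\psi)\,dx$ needs an argument. By \eqref{eqh}, \eqref{b1} and \eqref{b3},
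\begin{equation}\label{W1}
\partial_tW_1=-{\rm div}\,J_1+aJ_0,\qquad\|J_0\|_\infty+\|J_1\|_\infty\le C[h],
\end{equation}
where $J_1=\int p\chi h\,dp$ and $J_0=\int\chi(Lh+\Gamma(h,h))\,dp$.

In this proof, $u_{\le j}$ is the projection of $u$ on the frequencies $|k|\le2^j$, $u_{>j}=u-u_{\le j}$, and $u_j=u_{\le j}-u_{\le j-1}$, with $u_{\le-1}=0$. Set
\[
\mathcal B_n=\sum_{j=0}^n\psi_{\le j}\bar\psi_j=\psi\bar\psi_{\le n}-\sum_{j=0}^n\psi_{>j}\bar\psi_j .
\]
The second expression shows that $\|\mathcal B_n\|_{W^{1,1}}\le C$, uniformly in $n$. From $\partial_t\psi=i\Delta\psi-i\mathcal F$,
\[
\partial_t\mathcal B_n+i\psi\Delta\bar\psi_{\le n}=i\psi\bar{\mathcal F}_{\le n}+i\sum_{j=0}^n\Big((\Delta\psi_{\le j}-\mathcal F_{\le j})\bar\psi_j+\psi_{>j}(\Delta\bar\psi_j-\bar{\mathcal F}_j)\Big).
\]
The right-hand side is bounded in $L^1(\T^3)$, uniformly in $n$. Indeed, the terms with $\mathcal F$ are bounded by $C\|\mathcal F\|_2\sum_j2^{-j}$, and the others by
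\[
C\sum_{l\le j}2^{l-j}\|\psi_l\|_{H^1}\|\psi_j\|_{H^1}\le C\|\psi\|_{H^1}^2 .
\]
Multiply the identity by $W_1$, integrate over $[s,t]\times\T^3$, and integrate the term $W_1\partial_t\mathcal B_n$ by parts using \eqref{W1}. This bounds $|\iint\nabla\bar\psi_{\le n}\cdot\nabla(W_1\psi)|$ by the right-hand side of the lemma. Now let $n\to\infty$.
\cqfd

\pf{Theorem \ref{T1}}
Choose $N_1\ge2N$, depending only on $N$, such that $\cE(\psi)\le\cE(\psi_i)+1$ and $\|\psi\|_2^2\le N^2+1$ imply $\|\psi\|_{H^1}\le N_1/2$. We use the previous results with $N_1$ in place of $N$. Let $\ep_1\le1$ be a small constant, fixed below, and let $\ep_0\ll\ep_1$. Let $[0,t_*)$ be the maximal interval on which the solution exists and satisfies
\begin{equation}\label{boot}
N_1^{-1}\le\|\psi\|_2\le\|\psi\|_{H^1}\le N_1,\qquad\|h\|_*\le\ep_1 .
\end{equation}
For small $\ep_1$ we have $\psi\in\cA_{\rho_0}([0,t_*))$. Set $z(T)=\sup_{T\le t<t_*}[h(t)]$, with $z(T)=0$ for $T\ge t_*$.

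\emph{Step 1: decay of the excitations.} For $t\ge T$ write $h=h'+h''$, where
\[
h'(t)=S(t,T)h(T),\qquad h''(t)=\int_T^tS(t,s)\,a\big(Kh+\Gamma(h,h)\big)(s)\,ds .
\]
By \eqref{subprob}, \eqref{b1} and \eqref{b2},
\begin{equation}\label{hpp}
\|h''(t)\|_Y\le Cz(T),\qquad\|h''(t)\|_X\le C\sup_{[T,t]}\|h\|_Y .
\end{equation}
The function $h''$ solves \eqref{lin} with $F=Kh'+\Gamma(h,h)$, and $\Pi h''=-\Pi h'$ by \eqref{cons}. Hence
\[
\|F\|_Y+\|\Pi h''\|_2\le C[h']+C\ep_1z(T).
\]
Lemma \ref{LY} gives, for all $T,\tau\ge0$,
\begin{equation}\label{rec}
z(T+T_\eta+\tau)\le\theta z(T)+C_\eta\sup_{T+\tau\le t<t_*}[S(t,T)h(T)],\qquad\theta=C\eta+C_\eta\ep_1 .
\end{equation}
Fix $\eta$ and then $\ep_1$ so that $\theta\le1/8$. By Lemma \ref{Lsurv}, the last term is at most $C(1+\tau)^{-1-\gamma}\|h(T)\|_X$.

For $t\le T_\eta$, \eqref{b2} and Gronwall's lemma give $\|h(t)\|_X\le C\ep$. So \eqref{rec} with $T=\tau=0$ gives $z(0)\le z(0)/8+C\ep$, that is, $z(0)\le C\ep$. Then \eqref{hpp} with $T=0$ gives first $\|h\|_Y\le C\ep$, and next $\|h\|_X\le C\ep$, on $[0,t_*)$. Taking $\tau=T$ in \eqref{rec},
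\[
z(2T+T_\eta)\le\tfrac18z(T)+C\ep(1+T)^{-1-\gamma}.
\]
Since $2^{1+\gamma}<8$, iteration yields
\begin{equation}\label{zdec}
z(T)\le C\ep(1+T)^{-1-\gamma}.
\end{equation}
With \eqref{b3}, this is the third bound in \eqref{main}. For the second, split $h(t)$ with $T=t/2$. Then $\|h'(t)\|_2\le C\ep/(1+t)$ by Lemma \ref{Lsurv}, and $\|h''(t)\|_2\le Cz(t/2)$.

\emph{Step 2: the gradient.} Let $u=\partial h$ be a first order space derivative. It solves
\begin{equation}\label{equ}
\partial_tu+p\cdot\nabla_xu=aLu+\mathcal R,\qquad\mathcal R=\partial a\,\big(Lh+\Gamma(h,h)\big)+2a\Gamma(h,u),
\end{equation}
and $\mathcal R_\parallel=0$. Apply \eqref{b4} at fixed $x$ to $\Gamma(h,u_\perp)$ and to $\Gamma(u_\parallel,h)$, using $\sup_pw|u_\parallel|\le C|u|_2$. Since $|\partial a|\le C\sqrt a\,|\nabla\psi|$, we get
\[
|\mathcal R|_2\le C\sqrt a\,\mathcal Q,\qquad\mathcal Q=\big(|\nabla\psi|+\sqrt a\,|u|_2\big)|\nu h|_2+\ep\sqrt a\,|u_\perp|_2 .
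\]
By Lemma \ref{Lgap}, \eqref{b3} and $\|u\|_2\le1$,
\[
\frac d{dt}\|u\|_2^2+c\int a|u_\perp|_2^2dx\le C\int\mathcal Q^2dx\le C\ep(1+\alpha)z+C\ep^2\int a|u_\perp|_2^2dx .
\]
For small $\ep$ the last term is absorbed, and \eqref{zdec} gives
\begin{equation}\label{grad}
\sup_{t<t_*}\|u(t)\|_2^2+\int_0^{t_*}\!\!\int\mathcal Q^2dxdt\le C\ep^2 .
\end{equation}

\emph{Step 3: the condensate.} By \eqref{cons}, \eqref{b3}, Lemma \ref{Len} and \eqref{zdec}, for $s\le t<t_*$,
\[
\big|\|\psi(t)\|_2^2-\|\psi(s)\|_2^2\big|\le C\ep(1+s)^{-1-\gamma},\qquad|\cE(\psi(t))-\cE(\psi(s))|\le C\ep(1+s)^{-\gamma}.
\]
For small $\ep_0$, the bounds $N_1^{-1}$, $N_1$ and $\ep_1$ in \eqref{boot} are therefore strictly improved, the last by a factor of at least two. If $t_*$ were finite, Proposition \ref{Ploc} would extend the solution, with \eqref{boot}, beyond $t_*$. Hence $t_*=\infty$, and the mass and energy converge as stated.

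\emph{Step 4: convergence of the gradient.} The energy estimate of Step 2 also gives
\[
\sup_{t\ge s}\|u(t)-U(t,s)u(s)\|_2^2\le C\int_s^\infty\!\!\int\mathcal Q^2dxdt,
\]
which tends to zero as $s\to\infty$ by \eqref{grad}. Step 1, with $\Gamma$ omitted, shows that $\|U(t,s)\phi\|_2\to0$ as $t\to\infty$ for $\phi\in X$ with $\Pi\phi=0$. By density and contractivity this holds for $\phi=u(s)$. Hence $\|u(t)\|_2\to0$.
\cqfd

\begin{lemma}\label{Lray}
Let $\psi_n\to\psi$ as in Lemma \ref{Lcomp}. If $\int_0^n|\psi_n(t,x_n+tp_n)|\,dt\to0$ for some $x_n$ and $|p_n|\ge\Lambda$, then $\psi$ has a nodal ray.
\end{lemma}

\pf{Lemma \ref{Lray}}
Along a subsequence, $x_n\to x$, and for each $k\in\Z^3$ either $k\cdot p_n$ converges or $|k\cdot p_n|\to\infty$. The $k$ of the first kind form a subgroup $Z$, and there is $p$ with $k\cdot p_n\to k\cdot p$ on $Z$. If $Z$ spans $\R^3$, then $p_n\to p$. Otherwise we may add to $p$ any vector orthogonal to $Z$. So we can take $|p|\ge\Lambda$. Let $G\subset\T^3$ be the annihilator of $Z$, with Haar probability $dy$. For $b\in L^1(0,T;C(\T^3))$,
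\[
\int_0^Tb(t,x_n+tp_n)\,dt\ \longrightarrow\ \int_0^T\!\!\int_Gb(t,x+y+tp)\,dydt .
\]
This holds for $b=c(t)e^{ik\cdot x}$ by the Riemann--Lebesgue lemma, and in general by density. For $b=|\psi|$ the limit is zero for every $T$, because $\psi_n\to\psi$ in $L^3(0,T;L^\infty)$. So $(x+y,p)$ gives a nodal ray for a.e.\ $y\in G$.
\cqfd

\pf{Theorem \ref{T2}}
By \eqref{eqh} and \eqref{main}, for $p$ in a bounded set,
\begin{equation}\label{frozen}
|h(T,x+Tp,p)-h_i(x,p)|\le C\ep\int_0^T|\psi(t,x+tp)|^2dt .
\end{equation}

(i) The system and the data are invariant under $(x^1,p^1,\psi)\mapsto(-x^1,-p^1,-\psi)$. By uniqueness, $\psi(t)$ is odd in $x^1$ for all $t$. Write $x=(x^1,x')$. At most two frequencies $k$ share given values of $k'$ and $|k|^2$. By orthogonality in $(t,x')$,
\[
\sup_{x^1}\int_0^{2\pi}\!\!\int|e^{it\Delta}u|^2dx'dt\le C\|u\|_2^2 .
\]
Apply this to $\partial_{x^1}\psi$, using Duhamel's formula and Lemma \ref{Lcomp} on unit time intervals. With Poincar\'e's inequality for odd functions we get, for $T\ge1$ and $r\le1$,
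\[
\int_0^T\!\!\int_{|x^1|<2r}|\psi|^2dxdt\le Cr^2\int_0^T\!\!\int_{|x^1|<2r}|\partial_{x^1}\psi|^2dxdt\le CTr^3 .
\]
Let $O=\{(x,p):|x^1|<r,\ |p^1|<r/T,\ \Lambda<|(p^2,p^3)|<2\Lambda\}$. Its measure is $\simeq r^2/T$, and $h_i\ge c\lambda$ on it. The mean over $O$ of the integral in \eqref{frozen} is at most $CTr^2$. Take $r=c'T^{-1/2}$ with $c'$ small. Since $\ep\simeq\lambda$, we get $h(T,x+Tp,p)\ge c\lambda/2$ on half of $O$. Thus $\|h(T)\|_2^2\ge c\lambda^2T^{-2}$.

(ii) Solutions odd in $x^1$ have nodal rays, so $\cE_*(m)<\infty$. Lemmas \ref{Lcomp} and \ref{Lray}, applied to a minimizing sequence, and the lower semicontinuity of $\cE$ show that the infimum is attained. Among functions of mass $m$, the minimal energy $gm^2/2$ is attained only by constants, which do not vanish. So $\cE_*(m)>gm^2/2$. For $d=1$, a periodic function with a zero satisfies $\|\partial_x\psi\|_2^2\ge\frac14\|\psi\|_2^2$, which gives the explicit bound.

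(iii) The hypotheses imply those of Theorem \ref{T1} for some $N$. We claim that there is $n$ such that
\[
\inf_{x,\ |p|\ge\Lambda}\ \int_0^n|\psi(t,x+tp)|\,dt\ge\frac1n
\]
whenever $\psi\in\cA_{1/n}([0,n])$, $|\|\psi(0)\|_2^2-m|\le1/n$ and $\cE(\psi(0))\le\cE_0+1/n$. Otherwise Lemmas \ref{Lcomp} and \ref{Lray} would produce a solution of mass $m$ with a nodal ray and energy at most $\cE_0$. By Theorem \ref{T1}, for small $\ep_0$ the claim applies to every time translate of our solution. Hence $S(t,s)$ has norm at most $Ce^{-c(t-s)}$ on $X$ and on $L^2$.

Let $y(T)=\sup_{t\ge T}\|h(t)\|_X$. Use \eqref{rec}, and then the two bounds in \eqref{hpp}, each over a time $\tau$. This gives
\[
y(T+T_\eta+3\tau)\le(C\theta+C_\eta e^{-c\tau})\,y(T),
\]
with $C$ independent of $\eta$. Choose $\eta$, then $\ep_1$ and $\ep_0$, and then $\tau$, so that the factor is at most $1/2$. Then $\|h(t)\|_X\le C\ep e^{-\zeta t}$ for some $\zeta>0$.

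Lemma \ref{LL2}, with $\eta=1/4$ and $T$ large, shows that $U$ decays exponentially on $\{\Pi u=0\}\subset L^2$. In \eqref{equ} we have $\Pi u=\Pi\mathcal R=0$ and $\|\mathcal R\|_2\le C(1+\alpha)\|h\|_X$. So $\|\nabla_xh\|_2\le C\ep e^{-\zeta t}$, after decreasing $\zeta$. The rest of \eqref{expo} follows from \eqref{cons} and Lemma \ref{Len}.

(iv) Let $\psi^0$ be a minimizer from (ii), with nodal ray $(x_0,p_0)$. Take $\psi_i=\psi^0(0)$ and $f_i=P(1+\lambda\cos(x^1-x_0^1))$, and fix $T$. As $\lambda\to0$, Lemma \ref{Lcomp} and uniqueness give $\psi\to\psi^0$ in $L^3(0,T;L^\infty)$. Hence the integral in \eqref{frozen} is arbitrarily small when $\lambda$ is small and $(x,p)$ is close to $(x_0,p_0)$. It follows that
\[
\liminf_{\lambda\to0}\ \|h(T)\|_X/\|h_i\|_*\ge c>0,
\]
with $c$ independent of $T$. This is incompatible with \eqref{expo}.
\cqfd

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}
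\bibitem{AN1} Arkeryd, L., Nouri, A.: Bose condensates in interaction with excitations -- a kinetic model, Comm. Math. Phys. 310, 765--788 (2012)
\bibitem{AN2} Arkeryd, L., Nouri, A.: A Milne problem from a Bose condensate with excitations, Kinet. Relat. Models 6, 671--686 (2013)
\bibitem{AN} Arkeryd, L., Nouri, A.: Bose condensates in interaction with excitations -- a two-component space-dependent model close to equilibrium, arXiv:1307.3012
\bibitem{BS1} Bernard, \'E., Salvarani, F.: On the convergence to equilibrium for degenerate transport problems, Arch. Ration. Mech. Anal. 208, 977--984 (2013)
\bibitem{BS2} Bernard, \'E., Salvarani, F.: On the exponential decay to equilibrium of the degenerate linear Boltzmann equation, J. Funct. Anal. 265, 1934--1954 (2013)
\bibitem{BD} Bourgain, J., Demeter, C.: The proof of the $l^2$ decoupling conjecture, Ann. of Math. 182, 351--389 (2015)
\bibitem{BGW} Bourgain, J., Golse, F., Wennberg, B.: On the distribution of free path lengths for the periodic Lorentz gas, Comm. Math. Phys. 190, 491--508 (1998)
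\bibitem{DHHM} Dietert, H., H\'erau, F., Hutridurga, H., Mouhot, C.: Quantitative geometric control in linear kinetic theory, arXiv:2209.09340
\bibitem{Gl} Glassey, R.T.: On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations, J. Math. Phys. 18, 1794--1797 (1977)
\bibitem{Guo} Guo, Y.: Decay and continuity of the Boltzmann equation in bounded domains, Arch. Ration. Mech. Anal. 197, 713--809 (2010)
\bibitem{HKL} Han-Kwan, D., L\'eautaud, M.: Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium, Ann. PDE 1 (2015), arXiv:1401.8227
\bibitem{KV} Killip, R., Vi\c san, M.: Scale invariant Strichartz estimates on tori and applications, Math. Res. Lett. 23, 445--472 (2016), arXiv:1409.3603
\bibitem{KD} Kirkpatrick, T.R., Dorfman, J.R.: Transport in a dilute but condensed nonideal Bose gas: kinetic equations, J. Low Temp. Phys. 58, 301--331 (1985)
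\bibitem{Sh} Shatah, J.: Normal forms and quadratic nonlinear Klein--Gordon equations, Comm. Pure Appl. Math. 38, 685--696 (1985)
\bibitem{ST} Soffer, A., Tran, M.-B.: On coupling kinetic and Schr\"odinger equations, arXiv:1610.04496
\bibitem{Vi} Vidav, I.: Spectra of perturbed semigroups with applications to transport theory, J. Math. Anal. Appl. 30, 264--279 (1970)
\bibitem{ZNG} Zaremba, E., Nikuni, T., Griffin, A.: Dynamics of trapped Bose gases at finite temperatures, J. Low Temp. Phys. 116, 277--345 (1999)
\end{thebibliography}
\end{document}
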